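\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\trans}{^{\mathsf T}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\tS}{\widetilde S}
\newcommand{\bS}{\bar S}
\newcommand{\tM}{\widetilde M}
\newcommand{\tV}{\widetilde V}

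\title{Normal critical values for row martingales: validity of the recursive Clark--West test and removal of the $\sqrt2$ loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Clark--West test for nested forecasting models is run with standard normal critical values, although its null limit is not normal and depends on nuisance parameters. The claim that the test is conservative has rested on simulation. We prove it for recursively estimated models, at every level and forecast horizon, with any number of additional predictors, under conditional heteroskedasticity, and uniformly over the sample split. To leading order, the statistic is a self-normalized segment of a row-normalized U-statistic martingale. We show that the Gaussian limit of such a martingale, divided by the square root of its own variance clock, is stochastically smaller than a standard normal variable for all nonnegative row weights and eigenvalues. The proof gives an exact formula for the difference of the two distribution functions. The same inequality answers a question of Kim and Ramdas. The complete U-statistic, studentized by its row sums and compared with a normal quantile, gives a test that is valid in every dimension regime and does not lose the factor $\sqrt2$ that cross U-statistics lose in high dimensions.
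\end{abstract}

\section{Introduction}
\label{sec:intro}

A statistic whose linear term vanishes under the null hypothesis usually has a limit in the second Gaussian chaos. The law of this limit involves unknown eigenvalues, so there is no evident reason why a normal quantile should be a valid critical value. We study two settings in which the use of such a quantile has raised an open question.

The first is the out-of-sample comparison of nested forecasting models. The statistic of \citet{DM1995} degenerates in this setting, and \citet{CM2001,CM2005} showed that it and the related encompassing $t$-statistic converge to ratios of Brownian integrals. These limits depend on the sample split and on the number of additional predictors. For multistep forecasts or heteroskedastic errors, they also depend on an unknown matrix. \citet{CW2007} recast the encompassing statistic as an adjusted difference of mean squared prediction errors, and argued that normal critical values give ``actual sizes close to, but a little less than, nominal size.'' Their test has become a standard tool in empirical macroeconomics and finance. The evidence for the size claim consists of simulations for finitely many configurations, and to our knowledge no proof has been given. Later work simplified the limits of related statistics \citep{HT2015}, or designed new statistics with normal limits \citep{Pitarakis2020,Pitarakis2023}. With stationary predictors, the latter have local power at distance $n^{-1/4}$ from the null.

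The second setting is dimension-agnostic inference. \citet{KR2024} ask for tests whose validity requires no assumption on how the dimension grows with the sample size. Their cross U-statistics achieve this with a normal quantile by keeping half of the kernel matrix; see also \citet{SKR2022}. In high dimensions, the signal-to-noise ratio is then smaller by a factor $\sqrt2$ than that of the complete U-statistic of \citet{CQ2010}. \citet[Section~1.1]{KR2024} leave open whether this factor is ``a necessary price for dimension-agnostic inference.'' For testing means, randomization is known to give the correct level and oracle power for arbitrary covariances under fourth-moment conditions \citep{WX2019,WX2022}. It requires the resampling that cross U-statistics were designed to avoid.

Our starting point is the martingale formed by the rows of a degenerate U-statistic, which was used by \citet{Hall1984}. \citet{CR2026} divide each row by its length and obtain a normal limit for the resulting two-sample statistic; \citet{LLB2026} treat independence testing. Most recently, \citet{LCH2026} develop this construction for general degenerate kernels. They show that the quadratic variation of the row-normalized martingale follows the deterministic harmonic clock $\sum_i1/i$, so that Brownian calibration applies whatever the spectrum. We observe that the Clark--West numerator is, to leading order, a segment of this martingale, and that its denominator estimates the clock. When the segment has diverging harmonic length, the argument of \citet{LCH2026} gives normality. In the usual forecasting asymptotics the length stays bounded and the clock stays random. The clock of the complete U-statistic is random as well.

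We prove that calibration remains free of the spectrum in these cases, in a one-sided form. For a positive semidefinite kernel and nonnegative row weights, the limit $T$ of the self-normalized martingale satisfies
\[
 \Pp(T>z)\le1-\Phi(z)\qquad\text{for every }z\in\R .
\]
The proof differentiates Girsanov's formula in the drift parameter to obtain an identity of the type introduced by \citet{Stein1972}. The sign of the remainder then follows from the reflection principle, in the way that sign symmetry is used for correlations of Gaussian fields by \citet{Lupu2016}.

It follows that the Clark--West test with recursive estimation has asymptotic size at most its nominal level, and that the bound is attained when the supremum over sample splits is taken. It also follows that the factor $\sqrt2$ is unnecessary. For positive semidefinite kernels satisfying a Lindeberg condition, we obtain a dimension-agnostic test that uses a normal quantile and has the high-dimensional power of the complete U-statistic. Clark and West made their recommendation for rolling estimation windows too; our proof does not cover that scheme.

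Section~\ref{sec:method} sets up row martingales and the two testing problems. Section~\ref{sec:main} states the inequality and the result on forecast comparisons. Section~\ref{sec:kernel} treats kernels that change with the sample size, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain the proofs.

\section{Methodology}
\label{sec:method}

Let $X_1,\dots,X_n$ be i.i.d., and let $h$ be a symmetric square-integrable kernel with $\E h(x,X_1)=0$ for almost every $x$. For any deterministic weight function $w$, the rows $w(i/n)\sum_{j<i}h(X_i,X_j)$ are martingale differences. The choice $w=1$ gives the ordinary U-statistic, and $w(t)=1/t$ gives row normalization. Expanding $h$ in eigenfunctions and replacing their partial sums by Brownian motions leads to the following object, with $w_k=\lambda_kw$ for the eigenvalues $\lambda_k$.

\begin{definition}[Gaussian row martingale]
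\label{def:row}
Let $W_1,\dots,W_d$ be independent standard Brownian motions. Let $w_1,\dots,w_d:[0,1]\to[0,\infty)$ be bounded Borel functions, not all zero almost everywhere. Put
\[
 M=\sum_{k=1}^d\int_0^1w_k(t)W_k(t)\,dW_k(t),\qquad
 V=\sum_{k=1}^d\int_0^1w_k(t)^2W_k(t)^2\,dt,\qquad
 T=\frac{M}{\sqrt V}.
\]
\end{definition}

Throughout, $Z$ is a standard normal variable, with distribution function $\Phi$, density $\varphi$ and upper $\alpha$-quantile $z_\alpha$. The two statistics of interest are as follows.

\medskip
\noindent\textbf{Nested forecast comparisons.}
Let $y_t$ be a real time series and let $x_t\in\R^p$ be a vector of predictors, whose first $p_1<p$ coordinates form $x_{1t}$. We allow $p_1=0$. Fix a horizon $q\ge1$ and put $\calF_t=\sigma(x_s,y_s:s\le t)$. The null hypothesis is that the smaller model is correct:
\begin{equation}
 y_{t+q}=x_{1t}\trans\beta+u_{t+q},\qquad \E(u_{t+q}\mid\calF_t)=0 .
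 \label{eq:null}
\end{equation}
Forecasts are made at the times $t\in\calI=\{R,\dots,R+P-1\}$. In the recursive scheme, one regresses $y_{s+q}$ on $x_{1s}$ and on $x_s$ by least squares, using $1\le s\le t-q$. Call the resulting forecasts of $y_{t+q}$ respectively $\widehat y_{1t}$ and $\widehat y_{2t}$. The adjusted loss differential is
\[
 f_t=(y_{t+q}-\widehat y_{1t})^2-(y_{t+q}-\widehat y_{2t})^2+(\widehat y_{1t}-\widehat y_{2t})^2 .
\]
With $\bar f$ its average over $\calI$, the Clark--West statistic is
\begin{equation}
 \CW_{R,P}=\frac{\sum_{t\in\calI}f_t}{v(f-\bar f)^{1/2}},\qquad
 v(a)=\sum_{s,t\in\calI:\,|s-t|<q}a_sa_t .
 \label{eq:cw}
\end{equation}
We set it to zero when it is undefined. The test rejects if $\CW_{R,P}>z_\alpha$.

Write $\zeta_t=x_tu_{t+q}$ and $Q=\E x_tx_t\trans$. Let $B$ be the $p\times p$ matrix with upper left block $(\E x_{1t}x_{1t}\trans)^{-1}$ and zeros elsewhere, and put $A=Q^{-1}-B$. Since $Q^{1/2}BQ^{1/2}$ is an orthogonal projection, $A$ is positive semidefinite of rank $p-p_1$, and $BQA=0$. The leading term of $f_t/2$ will be shown to be
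\[
 \frac1t\sum_{s\le t-q}\zeta_t\trans A\zeta_s ,
\]
a normalized row of a positive semidefinite kernel. On the harmonic clock, the evaluation period has length $L=\sum_{t\in\calI}1/t\sim\log(1+P/R)$.

\medskip
\noindent\textbf{Kernel tests.}
Let $X_1,\dots,X_n$ be i.i.d., and consider testing $\theta=0$ against $\theta>0$, where $\theta=\E h(X_1,X_2)$ and $h$ is symmetric. We use
\begin{equation}
 \widehat T_n=\frac{\sum_{i=2}^nY_i}{\left(\sum_{i=2}^nY_i^2\right)^{1/2}},\qquad
 Y_i=\sum_{j<i}h(X_i,X_j),
 \label{eq:that}
\end{equation}
with $0/0=0$, and reject if $\widehat T_n>z_\alpha$. The numerator equals $\binom n2U_n$, where $U_n$ is the complete U-statistic. The computation needs one evaluation of $h$ per pair and two running totals over the rows. Self-normalized row sums with various weights also appear in \citet{CR2026}, under conditions that make the limit normal. We impose no such condition, and aim at the following property from \citet{KR2024}.

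\begin{definition}[Dimension-agnostic validity]
\label{def:agnostic}
A sequence of $p$-values $p_n$ is dimension-agnostic over null classes $\mathcal P_n$ if
$\limsup_n\sup_{\mathsf P\in\mathcal P_n}\mathsf P(p_n\le\alpha)\le\alpha$
for every $\alpha\in[0,1]$, however the dimension depends on $n$.
\end{definition}

\section{Main Results}
\label{sec:main}

In the setting of Definition~\ref{def:row}, write $I_k(s,t)=\int_s^tw_k$, and let $N_k(s,t)$ be the event that $W_k$ has no zero in $[s,t]$. Define a nonnegative measure on $\R$ by
\begin{equation}
 \mu(E)=\sum_{k=1}^d\ \iint\limits_{0<s<t<1}w_k(s)w_k(t)^2\,
 \E\left[\frac{|W_k(s)W_k(t)|}{V^{3/2}}\,\one_{N_k(s,t)}\,
 \one_E\!\left(\frac{M+I_k(s,t)}{\sqrt V}\right)\right]ds\,dt .
 \label{eq:mu}
\end{equation}

\begin{theorem}
\label{thm:dom}
The law of $T$ is continuous, and
\[
 \Pp(T>z)<1-\Phi(z)\qquad\text{for every }z\in\R .
\]
Moreover, $\mu$ is finite and has Lebesgue density $D(z)=1-\Phi(z)-\Pp(T>z)$.
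\end{theorem}

The numerator $M$ is skewed to the right, and the inequality would fail for large $z$ if $V$ were replaced by $\E V$. Large values of $M$ occur together with large values of $V$, and Theorem~\ref{thm:dom} says that this dependence outweighs the skewness at every quantile.

The formula for $D$ also bounds the amount of conservativeness. Let $K$ be the operator on $L^2([0,1];\R^d)$ given by $(Kf)_k(t)=w_k(t)\int_0^tf_k$, and put $\rho=\norm K_{\mathrm{HS}}^2/\norm K_{\op}^2$.

\begin{proposition}
\label{prop:gap}
If $\rho>2$, then the Wasserstein distance $\int_\R D(z)\,dz$ between $T$ and $Z$ is at most $(\rho-2)^{-1/2}$.
\end{proposition}

\begin{remark}
For $d=1$ and $w_1=1$, $T$ is the limit of the $t$-statistic of \citet{DF1979}, whose distribution function was expressed as a series by \citet{Abadir1995}. Theorem~\ref{thm:dom} also covers the local-to-unity limits of \citet{Phillips1987}. Indeed, let $J(t)=e^{ct}N(t)$ with $N(t)=\int_0^te^{-cs}dW_1(s)$. Then $\int J\,dW_1=\int e^{2ct}N\,dN$, and $N$ is a deterministic time change of Brownian motion. Hence $\int_0^1J\,dW_1/(\int_0^1J^2)^{1/2}$ is stochastically smaller than $Z$ for every real $c$.
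\end{remark}

For forecast comparisons we impose the following condition.
\begin{itemize}
\item[(A1)] The process $(x_t,y_t)_{t\in\mathbb Z}$ is strictly stationary and ergodic, satisfies \eqref{eq:null}, and has $\E|x_t|^4+\E|\zeta_t|^4<\infty$. The matrices $Q$ and $\Omega=\sum_{|j|<q}\E\zeta_t\zeta_{t+j}\trans$ are positive definite. Each entry of $x_tx_t\trans$ has absolutely summable autocovariances.
\end{itemize}
Lagged dependent variables and conditional heteroskedasticity are allowed. Let $\lambda_1\ge\dots\ge\lambda_d>0$, with $d=p-p_1$, be the nonzero eigenvalues of $\Omega^{1/2}A\Omega^{1/2}$.

\begin{theorem}
\label{thm:cw}
Under (A1), for every $\alpha\in(0,1)$,
\begin{equation}
 \lim_{m\to\infty}\ \sup_{R,P\ge m}\Pp(\CW_{R,P}>z_\alpha)=\alpha .
 \label{eq:size}
\end{equation}
More precisely, let $R,P\to\infty$ with $L\to\ell\in[0,\infty]$.
\begin{enumerate}[label=(\alph*)]
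\item If $0<\ell<\infty$, then $\CW_{R,P}$ converges in distribution to $T$ with weights
$w_k(t)=\lambda_kt^{-1}\one\{t\ge e^{-\ell}\}$, and
$\lim\Pp(\CW_{R,P}>z_\alpha)<\alpha$.
\item If $\ell=0$ or $\ell=\infty$, then $\CW_{R,P}$ converges in distribution to $Z$.
\end{enumerate}
\end{theorem}

The form of the limit in (a) and the normal limit for $\ell=0$ are due to \citet{CM2001,CM2005}. Normality as $P/R\to\infty$ has been studied for one-step predictive regressions by \citet{GL2014}. We derive all three limits under (A1), because \eqref{eq:size} needs them under a common assumption. The new conclusions are the inequality in (a) and the size formula \eqref{eq:size}. Since the inequality concerns the limit law, it also applies under any other assumptions, and with any other long-run variance estimator, that lead to this law.

For the weights in (a), Hardy's inequality gives $\norm K_\op\le2\lambda_1$, so that
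$\rho\ge\ell\sum_k\lambda_k^2/(4\lambda_1^2)$. By Proposition~\ref{prop:gap}, the test becomes exact as the harmonic length or the effective number of additional predictors grows.

\begin{remark}
\label{rem:dm}
Let $\mathrm{DM}_{R,P}$ be defined as in \eqref{eq:cw}, without the term $(\widehat y_{1t}-\widehat y_{2t})^2$ in $f_t$. Under (A1), $\mathrm{DM}_{R,P}\le\CW_{R,P}+o_p(1)$ as $R,P\to\infty$. Thus the upper-tailed Diebold--Mariano test also has asymptotic size at most $\alpha$ for nested models. The direction matters: in case (a), a lower-tailed test based on $\CW_{R,P}$ and a normal quantile overrejects at every level.
\end{remark}

\section{Extension to kernels of arbitrary dimension}
\label{sec:kernel}

We return to \eqref{eq:that}. The sample space, the law of $X_1$ and the square-integrable kernel $h$ may now all depend on $n$. Write the Hoeffding decomposition as
\[
 h(x,y)=\theta+h_1(x)+h_1(y)+h_2(x,y),\qquad h_1(x)=\E h(x,X_1)-\theta ,
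\]
and put $g(x)=\E h_2^2(x,X_1)$ and $\tau^2=\E g(X_1)$. In this section, $\lambda_1$ is the largest eigenvalue of the integral operator with kernel $h_2$. We assume the following.
\begin{itemize}
\item[(A2)] We have $\E\{h(X_1,X_2)f(X_1)f(X_2)\}\ge0$ whenever $\E f^2(X_1)<\infty$. Moreover, $\tau>0$ and, with $h_2=h_2(X_1,X_2)$ and $g=g(X_1)$,
\[
 \kappa_n:=\E\left[\frac{h_2^2}{\tau^2}\min\left\{1,\frac{h_2^2}{n^2\tau^2}\right\}\right]
 +\E\left[\frac{g}{\tau^2}\min\left\{1,\frac{g}{n\tau^2}\right\}\right]\longrightarrow0 .
\]
\end{itemize}
The first requirement holds when $h$ is the inner product of square-integrable feature maps, as in mean testing, covariance testing and the maximum mean discrepancy. The second is a Lindeberg condition and places no restriction on the eigenvalues. It always holds for a fixed kernel and distribution, by dominated convergence. It also follows from $\E h_2^4/(n^2\tau^4)+\E g^2/(n\tau^4)\to0$.

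\begin{theorem}
\label{thm:level}
Suppose that (A2) holds and $\theta=0$. Then, for every $z\in\R$,
\[
 \limsup_{n\to\infty}\Pp(\widehat T_n>z)\le1-\Phi(z).
\]
Consequently, $p_n=1-\Phi(\widehat T_n)$ satisfies Definition~\ref{def:agnostic} over any null classes on which (A2) holds with $\sup_{\mathcal P_n}\kappa_n\to0$.
\end{theorem}

The next result describes the power in terms of $\delta_n=n\theta/(\sqrt2\,\tau)$.

\begin{theorem}
\label{thm:power}
Suppose that (A2) holds, and fix $\alpha\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta_n\to\infty$, then $\Pp(\widehat T_n>z_\alpha)\to1$.
\item If $\lambda_1/\tau\to0$, then $\Pp(\widehat T_n>z_\alpha)=\Phi(\delta_n-z_\alpha)+o(1)$. If in addition $\delta_n$ is bounded, then $\widehat T_n=nU_n/(\sqrt2\,\tau)+o_p(1)$.
\end{enumerate}
\end{theorem}

The condition $\lambda_1/\tau\to0$ describes the high-dimensional regime, in which the complete U-statistic is asymptotically normal. There our test is locally equivalent to the complete U-statistic with known variance. For a fixed kernel of finite rank, its null limit is of the form $T$, so it is valid but conservative.

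\begin{remark}
Consider testing a mean $\vartheta$ in $\R^{d_n}$ with $h(x,y)=x\trans y$ and covariance $\Sigma\ne0$. Suppose that
$\E|a\trans(X_1-\vartheta)|^3\le C_n(a\trans\Sigma a)^{3/2}$ for all $a$, with $C_n=o(\sqrt n)$. Here $\tau^2=\tr\Sigma^2$ and $g(x)=(x-\vartheta)\trans\Sigma(x-\vartheta)$. Minkowski's inequality in an eigenbasis gives $\E g^{3/2}\le C_n\tau^3$, and conditioning gives $\E|h_2|^3\le C_n^2\tau^3$. Hence $\kappa_n\le C_n^2/n+C_n/\sqrt n\to0$, whatever $d_n$ and $\Sigma$ are. The power in Theorem~\ref{thm:power}(b) is
\[
 \Phi\left(\frac{n|\vartheta|^2}{\sqrt{2\tr\Sigma^2}}-z_\alpha\right)+o(1).
\]
The corresponding formula for the cross U-statistic has $4$ in place of $2$ \citep{KR2024}. For Gaussian data with $\Sigma=I$ and $d_n\to\infty$, the displayed power is the minimax power \citep{IS2003}, so the constant cannot be improved further.
\end{remark}

\section{Concluding remarks}
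\label{sec:conclusion}

A long harmonic clock makes a row martingale Gaussian. For a positive semidefinite kernel, a short clock makes its self-normalized limit stochastically smaller than Gaussian, which suffices for an upper-tailed test. This justifies the Clark--West critical values under recursive estimation and removes the $\sqrt2$ loss from dimension-agnostic kernel tests.

Two parts of the numerical evidence of \citet{CW2007} remain unproved. With a rolling window, the integrand in the limit is a Brownian increment over a moving interval. This process is not Markov, and our reflection argument does not apply to it. In addition, we have no explicit lower bound on the size when $\rho$ is small. Predictors with roots near unity are excluded by (A1).

\appendix

\section{Proofs for the Gaussian row martingale}

In this appendix, double integrals are over $0<s<t<1$, and
\[
 \varrho_k(s,t)=w_k(s)w_k(t)^2W_k(s)W_k(t).
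\]
If $y_k=w_k|W_k|$, then $\norm y^2=V$ and
\begin{equation}
 \sum_k\iint|\varrho_k(s,t)|\,ds\,dt=\langle y,Ky\rangle\le\norm K_\op V .
 \label{eq:rho}
\end{equation}
The Gaussian element $(w_kW_k)_k$ has covariance operator $KK^*$. So $V$ has the law of $\sum_j\nu_jZ_j^2$, where $\nu_1\ge\nu_2\ge\cdots$ are the eigenvalues of $KK^*$ and the $Z_j$ are independent standard normal variables. The operator $(K^*f)_k(s)=\int_s^1w_kf_k$ is injective on the functions with $f_k$ supported in $\{w_k>0\}$ for each $k$. Hence all $\nu_j$ are positive. Comparison with $\nu_3\chi_3^2$ shows that $V>0$ almost surely and $\E V^{-1}<\infty$. By \eqref{eq:rho},
\begin{equation}
 \mu(\R)\le\sum_k\iint\E\left[|\varrho_k(s,t)|V^{-3/2}\right]ds\,dt\le\norm K_\op\,\E V^{-1/2}<\infty .
 \label{eq:mass}
\end{equation}

\subsection{An identity for the martingale and its clock}

\begin{lemma}
\label{lem:stein}
For every $f\in C_c^\infty(\R\times(0,\infty))$, with arguments denoted by $(x,v)$,
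\begin{equation}
\begin{split}
 &\E\left[Mf(M,V)-V\partial_xf(M,V)\right]\\
 &\qquad=\sum_k\iint\E\left[\varrho_k(s,t)\,(2\partial_v+\partial_x^2)f\bigl(M+I_k(s,t),V\bigr)\right]ds\,dt .
\end{split}
\label{eq:stein}
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\R$, the equations $X_k(t)=W_k(t)+a\int_0^tw_kX_k$ have the unique solution
\[
 X_k^a(t)=W_k(t)+a\int_0^te^{aI_k(s,t)}w_k(s)W_k(s)\,ds .
\]
The drift grows at most linearly. Hence $\mathcal E_a=\exp(aM-a^2V/2)$ has mean one \citep[Corollary~3.5.16]{KS1991}, and Girsanov's theorem gives
\begin{equation}
 \E[\mathcal E_a\Psi(W)]=\E\Psi(X^a)
 \label{eq:girsanov}
\end{equation}
for every path functional $\Psi$ with $\E|\Psi(X^a)|<\infty$. Also, $\E\mathcal E_{\pm b}=1$ implies
\begin{equation}
 \E\left[e^{b|M|}\one\{V\le c\}\right]\le2e^{b^2c/2},\qquad b,c>0 .
 \label{eq:expmom}
\end{equation}

The derivative $\dot X_k=\partial_aX_k^a$ solves $\dot X_k(t)=\int_0^tw_k(X_k^a+a\dot X_k)$. Therefore
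$\dot X_k(t)=\int_0^te^{aI_k(s,t)}w_k(s)X_k^a(s)\,ds$. For $V^a=\sum_k\int_0^1w_k^2(X_k^a)^2$, this yields
\[
 \partial_aV^a=2\sum_k\iint e^{aI_k(s,t)}w_k(s)w_k(t)^2X_k^a(s)X_k^a(t)\,ds\,dt .
\]
Locally uniformly in $a$, this is bounded by a constant times $\sup_t|W(t)|^2$.

Let $\psi\in C_c^\infty((0,\infty))$, possibly complex-valued. Differentiate the identity $\E[\mathcal E_a\psi(V)]=\E\psi(V^a)$ in $a$; on the left, this is justified by \eqref{eq:expmom}. Applying \eqref{eq:girsanov} to the resulting right side gives
\begin{equation}
 \E\left[(M-aV)e^{aM-a^2V/2}\psi(V)\right]
 =2\sum_k\iint\E\left[\varrho_k\,e^{a(M+I_k)-a^2V/2}\psi'(V)\right]ds\,dt ,
 \label{eq:laplace}
\end{equation}
where we omit the arguments $(s,t)$. By \eqref{eq:expmom} and \eqref{eq:rho}, both sides are entire functions of $a$. So \eqref{eq:laplace} holds at $a=i\xi$ for real $\xi$. Given $\chi\in C_c^\infty((0,\infty))$, take $\psi(v)=e^{-\xi^2v/2}\chi(v)$. Then
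\[
 \E\left[(M-i\xi V)e^{i\xi M}\chi(V)\right]
 =\sum_k\iint\E\left[\varrho_k\,e^{i\xi(M+I_k)}\{2\chi'(V)-\xi^2\chi(V)\}\right]ds\,dt .
\]
This is \eqref{eq:stein} for the function $e^{i\xi x}\chi(v)$. A general $f$ equals $\int e^{i\xi x}\widehat f(\xi,v)\,d\xi$, where $\widehat f(\xi,\cdot)\in C_c^\infty((0,\infty))$. Both $\widehat f$ and $\partial_v\widehat f$ decay faster than any power of $\xi$, uniformly in $v$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Domination}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
\emph{Step 1: self-normalization.}
Let $F\in C_c^\infty(\R)$ satisfy $\E F(Z)=0$. The function $G(z)=\varphi(z)^{-1}\int_z^\infty F\varphi$ belongs to $C_c^\infty(\R)$ and solves $zG-G'=F$. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near zero, and put
\[
 f(x,v)=v^{-1/2}G(z)\chi(\varepsilon\log v),\qquad z=x/\sqrt v .
\]
Since $G''-zG'-G=-F'$, we have
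\begin{align*}
 xf-v\partial_xf&=F(z)\chi(\varepsilon\log v),\\
 (2\partial_v+\partial_x^2)f&=v^{-3/2}\left\{-F'(z)\chi(\varepsilon\log v)+2\varepsilon G(z)\chi'(\varepsilon\log v)\right\}.
\end{align*}
Apply Lemma~\ref{lem:stein} and let $\varepsilon\downarrow0$. By \eqref{eq:mass} and dominated convergence,
\begin{equation}
 \E F(Z)-\E F(T)=\sum_k\iint\E\left[\frac{\varrho_k(s,t)}{V^{3/2}}\,F'\!\left(\frac{M+I_k(s,t)}{\sqrt V}\right)\right]ds\,dt .
 \label{eq:F}
\end{equation}
This identity extends to every $F$ with $F'\in C_c^\infty(\R)$. Indeed, it holds for $F_j(z)=\{F(z)-c_j\}\chi(z/j)$, where $c_j$ is chosen so that $\E F_j(Z)=0$. As $j\to\infty$, $F_j\to F-\E F(Z)$ boundedly and $F_j'\to F'$ uniformly.

\emph{Step 2: reflection.}
Fix $k$ and $s<t$, and let $\sigma=\inf\{u\ge s:W_k(u)=0\}$. Replace $W_k$ by $-W_k$ after time $\sigma$. The new vector process is again a standard Brownian motion, with the same $\sigma$. It has the same $(M,V)$ almost surely, because $W_k\,dW_k$ and $W_k^2$ are unchanged. On $\{\sigma\le t\}$, the product $W_k(s)W_k(t)$ changes sign. This event therefore contributes zero to the expectation in \eqref{eq:F}. Its complement is $N_k(s,t)$, on which the product is positive. So the right side of \eqref{eq:F} equals $\int F'\,d\mu$.

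The left side of \eqref{eq:F} equals $\int F'(z)D(z)\,dz$. As $F'\in C_c^\infty(\R)$ is arbitrary, $D$ is a density of $\mu$. Since $D$ is right-continuous, for every $z$,
\begin{equation}
 D(z)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mu([z,z+\varepsilon])\ge0 .
 \label{eq:weak}
\end{equation}

\emph{Step 3: continuity and strictness.}
Choose $k$ such that $\{w_k>0\}$ has positive measure. Write $W_k(u)=W^\circ(u)+u\xi$, where $\xi=W_k(1)$. Then $\xi$ is independent of the $\sigma$-field $\calG$ generated by the bridge $W^\circ$ and the other coordinates. As $M$ lies in the second Wiener chaos, we can write $M=M(\xi)$ and $V=V(\xi)$ for quadratic polynomials with $\calG$-measurable coefficients. Their leading coefficients are $\int_0^1uw_k(u)\,du>0$ and $\int_0^1u^2w_k(u)^2\,du>0$. The polynomial $M(x)^2-z^2V(x)$ has degree four, so $\Pp(T=z)=0$.

Fix $z$. By \eqref{eq:weak}, $\Pp(T<z)\ge\Phi(z)>0$. Let $t_0\in(0,1)$ be a Lebesgue density point of $\{w_k>0\}$. Almost surely $W_k(t_0)\ne0$, and $(M,V)$ is invariant under $W_k\mapsto-W_k$. Hence, for a small enough closed interval $J$ centered at $t_0$, the event
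\[
 \left\{W_k>0\text{ on }J,\quad M+\textstyle\int_Jw_k<z\sqrt V\right\}
\]
has positive probability. Thus, on a $\calG$-event of positive probability, there is a value $x_0$ of $\xi$ for which both conditions hold. Work on this event, and fix $s<t$ in $J$.

For $x\ge x_0$, the path $W^\circ(u)+ux$ is positive on $J$, so $V(x)>0$. The function $\Theta(x)=\{M(x)+I_k(s,t)\}/\sqrt{V(x)}$ is smooth on $[x_0,\infty)$, satisfies $\Theta(x_0)<z$, and tends to infinity. Choose $x_1>x_0$ with $\Theta(x_1)>z+1$. Since $\Theta$ is Lipschitz on $[x_0,x_1]$, there is $c>0$ such that
$\{x\in[x_0,x_1]:\Theta(x)\in[z,z+\varepsilon]\}$ has measure at least $c\varepsilon$ for all $\varepsilon\le1$. For $\xi\in[x_0,x_1]$, the event $N_k(s,t)$ holds, and $\varphi(\xi)V^{-3/2}W_k(s)W_k(t)$ is bounded away from zero. The pairs $s<t$ in $J$ with $w_k(s)w_k(t)>0$ have positive measure. Conditioning on $\calG$ in \eqref{eq:mu} and applying Fatou's lemma shows that the limit in \eqref{eq:weak} is positive.
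\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We have $\nu_1=\norm K_\op^2$ and $\sum_j\nu_j=\rho\nu_1$. By concavity, $\log(1+2b\nu_j)\ge(\nu_j/\nu_1)\log(1+2b\nu_1)$ for $b\ge0$. Hence
\[
 \E V^{-1}=\int_0^\infty\E e^{-bV}\,db\le\int_0^\infty(1+2b\nu_1)^{-\rho/2}\,db=\frac1{\nu_1(\rho-2)} .
\]
The claim follows from $\int D=\mu(\R)$, \eqref{eq:mass} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs for forecast comparisons}

We use two standard limit theorems. The first is the martingale functional central limit theorem \citep[Theorem~VIII.3.33]{JS2003}. It applies to square-integrable vector martingale-difference arrays that satisfy the Lindeberg condition and whose predictable covariation converges in probability, at each time, to a continuous deterministic function. The partial sums then converge to the Gaussian martingale with that covariation. For the scalar limit at the terminal time, the sum of squares may be used in place of the predictable variation \citep[Theorem~3.2]{HH1980}.

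The second is a special case of \citet[Theorem~2.2]{KP1991}. Let $N^n$ be martingales on $[0,1]$ that are bounded in $L^2$, and let $H^n$ be adapted and c\`adl\`ag. If $(H^n,N^n)$ converges weakly to a continuous limit $(H,N)$, then $\int H^n_-\,dN^n$ converges jointly with it to $\int H\,dN$.

Below, $\norm\cdot_r$ is the $L^r$ norm, $C$ does not depend on $R$ or $P$, and limits are taken as $R,P\to\infty$. Sums over $t$ are over $\calI$ unless stated otherwise. Note that
\begin{equation}
 L\wedge1\ge\frac P{R+P},\qquad\text{and hence}\qquad RL\to\infty .
 \label{eq:L}
\end{equation}

\subsection{Averaging on the harmonic clock}

We use the martingale approximation of \citet{Gordin1969}. For $0\le j<q$, put
\[
 d_{t,j}=\E(\zeta_t\mid\calF_{t+j+1})-\E(\zeta_t\mid\calF_{t+j}),\qquad
 \eta_t=\sum_{j=0}^{q-1}d_{t-j,j}.
\]
Then $\zeta_t=\sum_jd_{t,j}$. The sequence $\eta_t$ is stationary and ergodic, lies in $L^4$, is $\calF_{t+1}$-measurable, and satisfies $\E(\eta_t\mid\calF_t)=0$. Define the $\calF_t$-measurable vectors
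\[
 S_t=\sum_{s=1}^{t-q}\zeta_s,\qquad \bS_t=S_t/t,\qquad \tS_t=\sum_{s=1}^{t-1}\eta_s .
\]
The difference $S_t-\tS_t$ consists of a bounded number of terms $\pm d_{s,j}$, so it is bounded in $L^4$. Comparing covariances gives $\E\eta_t\eta_t\trans=\Omega$. By Burkholder's inequality, for $s\le t\le2s$,
\begin{equation}
 \norm{\bS_t}_4\le Ct^{-1/2},\qquad
 \norm{\bS_t-\bS_s}_4\le C\frac{\sqrt{t-s}}s,\qquad
 \bigl\|\bS_t-\tS_t/t\bigr\|_4\le\frac Ct .
 \label{eq:moments}
\end{equation}

\begin{lemma}
\label{lem:avg}
Let $\Gamma_t$ be a stationary ergodic sequence of centered square-integrable matrices. Then
$\E|\sum_t\bS_t\trans\Gamma_t\bS_t|=o(L)$. If $\norm{\Gamma_1+\dots+\Gamma_b}_2=O(\sqrt b)$, the same expectation is $o(\sqrt L)$.
\end{lemma}

\begin{proof}
Put $\gamma(b)=\norm{\Gamma_1+\dots+\Gamma_b}_2$, which is $o(b)$ by the mean ergodic theorem. On a block of length $b\le s$ starting at $s$, replace $\bS_t$ by $\bS_s$. H\"older's inequality and \eqref{eq:moments} give
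\begin{equation}
 \E\left|\sum_{t=s}^{s+b-1}\bS_t\trans\Gamma_t\bS_t\right|\le\frac Cs\left\{\gamma(b)+b^{3/2}s^{-1/2}\right\}.
 \label{eq:block}
\end{equation}
Divide $\calI$ into blocks of fixed length $b$, the last possibly shorter. By \eqref{eq:block} and \eqref{eq:L}, the total is at most $CL\{\gamma(b)/b+\sqrt{b/R}+b/P\}$. Letting $R,P\to\infty$ and then $b\to\infty$ proves the first claim.

For the second, give the block starting at $s$ the length $\lfloor\sqrt s\rfloor$, again shortening the last. The bound \eqref{eq:block} becomes $C\sqrt b/s$. The full blocks contribute at most $C\sum_tt^{-5/4}\le CR^{-1/4}(L\wedge1)$. The last contributes at most $C\sqrt P/(R+P)\le CP^{-1/2}(L\wedge1)$. Finally, $L\wedge1\le\sqrt L$.
\end{proof}

\subsection{Reduction to a row martingale}

\begin{lemma}
\label{lem:reduce}
Put $\tM=\sum_tt^{-1}\eta_t\trans A\tS_t$ and $\tV=\sum_tt^{-2}\tS_t\trans A\Omega A\tS_t$. Under (A1),
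\begin{gather*}
 \tfrac12\sum_tf_t=\tM+o_p(\sqrt L),\qquad \tfrac14v(f-\bar f)=\tV+o_p(L),\\
 \sum_t\bigl(t^{-1}\eta_t\trans A\tS_t\bigr)^2=\tV+o_p(L).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\widehat Q_t=t^{-1}\sum_{s=1}^{t-q}x_sx_s\trans$, and form $\widehat A_t,\widehat B_t$ from $\widehat Q_t$ as $A,B$ are formed from $Q$. The least squares formulas give
\[
 \widehat y_{2t}-\widehat y_{1t}=x_t\trans\widehat A_t\bS_t,\qquad
 y_{t+q}-\widehat y_{1t}=u_{t+q}-x_t\trans\widehat B_t\bS_t .
\]
Since $f_t$ is twice the product of these quantities,
\begin{equation}
 \tfrac12f_t=\zeta_t\trans\widehat A_t\bS_t-\bS_t\trans\widehat B_tx_tx_t\trans\widehat A_t\bS_t .
 \label{eq:f}
\end{equation}

By (A1), $\E|\widehat Q_t-Q|^2\le C/t$. Chebyshev's inequality and Borel--Cantelli give $\widehat Q_t-Q=O(t^{-1/8})$ almost surely along the squares. This extends to all $t$, because $t\widehat Q_t$ increases in the semidefinite order. So, with probability tending to one,
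\begin{equation}
 |\widehat A_t-A|+|\widehat B_t-B|\le t^{-1/9}
 \label{eq:hats}
\end{equation}
for all $t\ge R$. At each $t$ where this fails or $\widehat Q_t$ is singular, replace $(\widehat A_t,\widehat B_t)$ by $(A,B)$ in \eqref{eq:f}. This preserves $\calF_t$-measurability, and we may assume \eqref{eq:hats} throughout.

Let $c_t=|x_t|^2|\bS_t|^2$, so that $\E c_t\le C/t$. Almost surely, $|x_t|=o(t^{1/4})$ by Borel--Cantelli. Also $|S_t|=o(t^{3/4})$, by the strong law for the $q$ martingales $\sum_sd_{s,j}$. Hence $c_t\to0$ almost surely, and
\begin{equation}
 \sum_tc_t^2\le\Bigl(\sup_{t\ge R}c_t\Bigr)\sum_tc_t=o_p(L).
 \label{eq:c}
\end{equation}

\emph{Numerator.}
Put $a_t=\zeta_t\trans A\bS_t$. The variables $\zeta_t\trans(\widehat A_t-A)\bS_t$ are orthogonal at lags of at least $q$. Their sum therefore has second moment at most $C\sum_tt^{-11/9}=o(L)$. Removing the hats in the last term of \eqref{eq:f} changes the sum by a quantity of $L^1$ norm at most $C\sum_tt^{-10/9}\le CR^{-1/9}\sqrt L$. The matrices $\Gamma_t=Bx_tx_t\trans A$ have mean $BQA=0$, so the second part of Lemma~\ref{lem:avg} applies to what remains. Thus $\frac12\sum_tf_t=\sum_ta_t+o_p(\sqrt L)$.

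Up to a bounded number of boundary terms of $L^2$ norm $O(R^{-1/2})$, the difference $\sum_ta_t-\tM$ equals
\[
 \sum_{j=0}^{q-1}\sum_td_{t,j}\trans A\left(\bS_t-\frac{\tS_{t+j}}{t+j}\right).
\]
Each inner sum is a martingale whose increments have $L^2$ norm at most $C/t$. Hence $\|\sum_ta_t-\tM\|_2\le CR^{-1/2}$, which is $o(\sqrt L)$ by \eqref{eq:L}.

\emph{Denominator.}
We have $\E\sum_ta_t^2\le CL$. By \eqref{eq:f}--\eqref{eq:c}, $\sum_t(f_t/2-a_t)^2=o_p(L)$. Since $\E\tM^2\le CL$, also $P\bar f^2=O_p(L/P)$. The matrix of the quadratic form $v$ has norm at most $2q-1$. It follows that $\frac14v(f-\bar f)=v(a)+o_p(L)$.

In each product $a_ta_{t+j}$ of $v(a)$, replace $\bS_{t+j}$ by $\bS_t$, and add the missing products at the ends of $\calI$. The $L^1$ error is at most $C\sum_tt^{-3/2}+C/R=o(L)$. The first part of Lemma~\ref{lem:avg}, with $\Gamma_t=A(\sum_{|j|<q}\zeta_t\zeta_{t+j}\trans-\Omega)A$, gives
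\[
 v(a)=\sum_t\bS_t\trans A\Omega A\bS_t+o_p(L).
\]
Exchanging $\bS_t$ and $\tS_t/t$ again costs at most $C\sum_tt^{-3/2}$ in $L^1$. This proves the second assertion. The third follows from the same exchange and Lemma~\ref{lem:avg} with $\Gamma_t=A(\eta_t\eta_t\trans-\Omega)A$.
\end{proof}

\subsection{Asymptotic size}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
In each case we show that $(\tM/\sqrt L,\tV/L)$ converges in distribution to a pair whose second coordinate is almost surely positive. Lemma~\ref{lem:reduce} then gives $\CW_{R,P}=\tM/\tV^{1/2}+o_p(1)$.

Suppose $0<\ell<\infty$, and put $n=R+P$. Then $R/n\to r=e^{-\ell}$. By the ergodic theorem and the martingale functional central limit theorem, $N^n(u)=n^{-1/2}\tS_{\lfloor nu\rfloor+1}$ converges to $\Omega^{1/2}W(u)$, where $W$ is a standard Brownian motion in $\R^p$. Apply the theorem of Kurtz and Protter with
\[
 H^n(u)=\max\{(\lfloor nu\rfloor+1)/n,\ r/2\}^{-1}N^n(u)\trans A,
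\]
and take the increment of the integral over the evaluation period. With $\Lambda=\Omega^{1/2}A\Omega^{1/2}$, we obtain
\[
 (\tM,\tV)\Rightarrow\left(\int_r^1u^{-1}W\trans\Lambda\,dW,\ \int_r^1u^{-2}W\trans\Lambda^2W\,du\right).
\]
Diagonalizing $\Lambda$ gives the pair $(M,V)$ with the stated weights. Theorem~\ref{thm:dom} now proves (a).

Suppose $\ell=0$, so that $L\sim P/R\to0$. Replace $\tS_t/t$ by $\tS_R/R$. By \eqref{eq:moments}, this changes $\tM$ by $O(P/R)$ in $L^2$ and $\tV$ by $O((P/R)^{3/2})$ in $L^1$. By the martingale central limit theorem and the Cram\'er--Wold device, $(\tS_R/\sqrt R,(\tS_{R+P}-\tS_R)/\sqrt P)$ converges to a pair $(\xi_1,\xi_2)$ of independent $\mathcal N(0,\Omega)$ vectors. Hence
\[
 (\tM/\sqrt L,\tV/L)\Rightarrow(\xi_2\trans A\xi_1,\ \xi_1\trans A\Omega A\xi_1).
\]
Conditionally on $\xi_1$, the limiting ratio is standard normal.

Suppose $\ell=\infty$. We adapt the variance-clock computation of \citet{LCH2026} to martingale differences. With $\Xi=A\Omega A$, expanding $\tS_t\trans\Xi\tS_t$ gives
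\[
 \tV=\sum_t\frac1{t^2}\sum_{s<t}\eta_s\trans\Xi\eta_s+2\sum_{s<R+P}\omega_s\,\eta_s\trans\Xi\tS_s,\qquad
 \omega_s=\sum_{t\in\calI,\,t>s}\frac1{t^2}\le\frac2{s\vee R}.
\]
By the ergodic theorem, the first term is $L\{\tr(\Xi\Omega)+o_p(1)\}$. The second is a martingale with variance at most $C\sum_{s<R+P}s/(s\vee R)^2\le C(1+L)$. So $\tV/L\to\tr(\Xi\Omega)=\sum_k\lambda_k^2$ in probability. By Lemma~\ref{lem:reduce}, the sum of squared increments of $\tM/\sqrt L$ has the same limit.

The variables $e_t=(\eta_t\trans A\tS_t)^2/t$ are uniformly integrable, since $\E[e_t\one_E]\le C(\E[|\eta_t|^4\one_E])^{1/2}$ for every event $E$. Thus $L^{-1}\sum_tt^{-1}\E[e_t\one\{e_t>\varepsilon Lt\}]\to0$ for every $\varepsilon>0$, which is the Lindeberg condition. The martingale central limit theorem completes the proof of (b).

Every sequence with $R,P\to\infty$ has a subsequence along which $L$ converges in $[0,\infty]$. Parts (a) and (b) therefore show that the limit in \eqref{eq:size} is at most $\alpha$, and (b) shows that it is at least $\alpha$.
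\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:dm}]
Under \eqref{eq:hats}, the omitted term lies between $0$ and $Cc_t$. Omitting it decreases the numerator. By \eqref{eq:c}, it changes $v(f-\bar f)$ by $o_p(L)$. The preceding proof shows that $\CW_{R,P}$ is tight and that $v(f-\bar f)/L$ is bounded away from zero in probability. This gives the inequality. The statement on lower tails follows from Theorem~\ref{thm:dom}.
\end{proof}

\section{Proofs for kernel tests}

By scale invariance we take $\tau=1$. Now $\calF_i=\sigma(X_1,\dots,X_i)$. The operator with kernel $h_2$ is the compression to centered functions of the operator $H$ with kernel $h$, so it is positive semidefinite. Denote its eigenvalues by $\lambda_{n,1}\ge\lambda_{n,2}\ge\dots\ge0$, so that $\sum_k\lambda_{n,k}^2=1$. For the positive eigenvalues, choose centered orthonormal eigenfunctions $\phi_{n,k}$. For centered $f$, the Cauchy--Schwarz inequality for $H$ gives
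$\langle h_1,f\rangle^2=\langle H1,f\rangle^2\le\theta\lambda_{n,1}\norm f_2^2$. Therefore
\begin{equation}
 \E h_1^2(X_1)\le\theta\lambda_{n,1}.
 \label{eq:h1}
\end{equation}
In particular, $\theta=0$ implies $h=h_2$ almost everywhere.

\subsection{Lindeberg bounds}

Let $\psi(x)=x^2\wedge x^4$, and note that $\psi(x+y)\le16\{\psi(x)+\psi(y)\}$. Call an adapted array $(\epsilon_i)_{i\le n}$ \emph{negligible} if $\sum_i\E\psi(\epsilon_i)\to0$. Such an array satisfies the Lindeberg condition. It also satisfies
\begin{equation}
 \sum_i\left\{\epsilon_i^2-\E(\epsilon_i^2\mid\calF_{i-1})\right\}\to0\quad\text{in probability}.
 \label{eq:qv}
\end{equation}
To see this, split $\epsilon_i^2$ according to whether $|\epsilon_i|\le1$. The first part gives a martingale of variance at most $\sum_i\E\psi(\epsilon_i)$, and the second has $L^1$ norm at most twice this sum.

For a symmetric degenerate kernel $a$, put $g_a(x)=\E a^2(x,X_1)$ and
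\[
 \xi_i(a)=\frac1n\sum_{j<i}a(X_i,X_j),\qquad
 \kappa(a)=n^2\,\E\psi\!\left(\frac{a(X_1,X_2)}n\right)+n\,\E\psi\!\left(\sqrt{\frac{g_a(X_1)}n}\right).
\]
Then $\kappa(h_2)=\kappa_n$ and $\kappa(a\pm a')\le16\{\kappa(a)+\kappa(a')\}$.

\begin{lemma}
\label{lem:lind}
For a universal constant $C$, $\sum_i\E\psi(\xi_i(a))\le C\kappa(a)$.
\end{lemma}

\begin{proof}
Let $\epsilon_j$ be i.i.d.\ and centered, and put $s^2=n\E\epsilon_1^2$. For $m\le n$, we claim that
$\E\psi(\sum_{j\le m}\epsilon_j)\le C\{n\E\psi(\epsilon_1)+\psi(s)\}$.
If $s\ge1$, the left side is at most $s^2=\psi(s)$. If $s<1$, split each $\epsilon_j$ at $|\epsilon_j|=1$ and center both parts. The sum of the small parts has fourth moment at most $C\{n\E\psi(\epsilon_1)+s^4\}$. The sum of the large parts has second moment at most $n\E\psi(\epsilon_1)$. This proves the claim. Apply it conditionally on $X_i$, with $\epsilon_j=a(X_i,X_j)/n$, and sum over $i$.
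\end{proof}

\subsection{Joint limit of the martingale and its clock}

The possible limits of the numerator alone are familiar; see, for example, \citet[Corollary~1]{WX2022} for the linear kernel. We need the joint law.

\begin{lemma}
\label{lem:joint}
Assume (A2), and suppose that $\lambda_{n,k}\to\lambda_k^*$ for every $k$. Put $\sigma^2=1-\sum_k(\lambda_k^*)^2$ and $\xi_i=\xi_i(h_2)$. Then $(\sum_i\xi_i,\sum_i\xi_i^2)$ converges in distribution to
\[
 (M_\infty,V_\infty)=\left(\sum_k\lambda_k^*\int_0^1W_k\,dW_k+\frac{\sigma Z}{\sqrt2},\ \ \sum_k(\lambda_k^*)^2\int_0^1W_k^2\,dt+\frac{\sigma^2}2\right),
\]
where $Z,W_1,W_2,\dots$ are independent.
\end{lemma}

\begin{proof}
Write $W_k^n(u)=n^{-1/2}\sum_{i\le nu}\phi_{n,k}(X_i)$. By Lemma~\ref{lem:lind} and \eqref{eq:qv}, we may replace $\sum_i\xi_i^2$ by
\begin{equation}
 \sum_i\E(\xi_i^2\mid\calF_{i-1})=\sum_k\lambda_{n,k}^2\int_0^1W_k^n(u)^2\,du .
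 \label{eq:pred}
\end{equation}

Let $m_\infty\in\{0,1,\dots,\infty\}$ be the number of positive $\lambda_k^*$. Fix $k$ with $\lambda_k^*>0$, and write $\phi=\phi_{n,k}$. Since $\lambda_{n,k}^2\phi^2\le g$, we have
$\E[\phi^2\min\{1,\phi^2/n\}]\le\lambda_{n,k}^{-4}\kappa_n\to0$. Thus $\phi(X_i)/\sqrt n$ is negligible. The inequality $\min\{1,bc\}\le\min\{1,b\}+\min\{1,c\}$ also gives
$\kappa(\phi\otimes\phi)\le3\E[\phi^2\min\{1,\phi^2/n\}]\to0$.

By a diagonal argument, there are finite integers $m_n\to m_\infty$ such that
\[
 \sum_{k\le m_n}(\lambda_{n,k}-\lambda_k^*)^2\to0,\qquad
 \kappa(a_n)\to0,\qquad\text{where }
 a_n=h_2-\sum_{k\le m_n}\lambda_{n,k}\,\phi_{n,k}\otimes\phi_{n,k}.
\]
Then $\E a_n^2(X_1,X_2)\to\sigma^2$. Moreover, $\lambda_{n,m_n+1}\to0$. This holds by definition if $m_\infty<\infty$, and follows from $\lambda_{n,k}\le k^{-1/2}$ otherwise.

Consider the martingale $N^n(u)=\sum_{i\le nu}\xi_i(a_n)$, whose increments are negligible by Lemma~\ref{lem:lind}. Put $G(x,y)=\E\{a_n(x,X_1)a_n(y,X_1)\}$ and $b_j=(\lfloor nu\rfloor-j)_+/n^2\le1/n$. The predictable variation of $N^n$ at time $u$ is
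\[
 \sum_jb_j\,g_{a_n}(X_j)+2\sum_{j<l}b_l\,G(X_j,X_l).
\]
The first sum tends to $\sigma^2u^2/2$ in probability, by \eqref{eq:qv} with $\epsilon_j^2=b_jg_{a_n}(X_j)$. Since $G$ is degenerate, the second term is centered, with variance at most
$2\sum_{k>m_n}\lambda_{n,k}^4\le2\lambda_{n,m_n+1}^2\to0$. For $k\le m_n$, the predictable covariation of $N^n$ and $W_k^n$ is zero, because $a_n(x,\cdot)$ is orthogonal to $\phi_{n,k}$.

Fix a finite $m\le m_\infty$. The martingale functional central limit theorem gives
\[
 (W_1^n,\dots,W_m^n,N^n(1))\Rightarrow(W_1,\dots,W_m,\sigma Z/\sqrt2),
\]
with independent limits. The $k$th eigenfunction contributes
\[
 \frac{\lambda_{n,k}}2\left\{W_k^n(1)^2-\frac1n\sum_i\phi_{n,k}^2(X_i)\right\}
\]
to $\sum_i\xi_i$. For $k\le m$, the average tends to one by \eqref{eq:qv}, and $\{W_k(1)^2-1\}/2=\int_0^1W_k\,dW_k$. The indices $m<k\le m_n$ contribute a term to $\sum_i\xi_i$ whose second moment is at most $\sum_{m<k\le m_n}\lambda_{n,k}^2$. The mean of their contribution to \eqref{eq:pred} has the same bound. This bound tends to $\sum_{k>m}(\lambda_k^*)^2$. Letting $m$ increase to $m_\infty$ finishes the proof.
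\end{proof}

\subsection{Level and power}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Choose a subsequence along which the upper limit is attained and every $\lambda_{n,k}$ converges. By \eqref{eq:h1}, $Y_i=n\xi_i$. Since $V_\infty>0$ almost surely, Lemma~\ref{lem:joint} gives $\widehat T_n\Rightarrow T_\infty=M_\infty/\sqrt{V_\infty}$ along this subsequence.

In Definition~\ref{def:row}, take the constant weights $\lambda_1^*,\dots,\lambda_m^*$ together with $m$ further weights equal to $\sigma/\sqrt m$. As $m\to\infty$, the resulting pair $(M,V)$ converges in distribution to $(M_\infty,V_\infty)$, by the central limit theorem and the law of large numbers. Theorem~\ref{thm:dom} and the portmanteau theorem give $\Pp(T_\infty>z')\le1-\Phi(z')$ for all $z'$. Letting $z'\uparrow z$, we obtain
\[
 \limsup_n\Pp(\widehat T_n>z)\le\Pp(T_\infty\ge z)\le1-\Phi(z).
\]
For the uniform statement, apply this bound to distributions in $\mathcal P_n$ that attain the supremum to within $1/n$.
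\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Write $Y_i/n=\xi_i+r_i$, where
$nr_i=(i-1)\{\theta+h_1(X_i)\}+\sum_{j<i}h_1(X_j)$. Then
$\sum_ir_i=(n-1)\theta/2+(1-1/n)\sum_{i=1}^nh_1(X_i)$. By \eqref{eq:h1} and $n\theta=\sqrt2\,\delta_n$,
\[
 \sum_ir_i=\Bigl(1-\frac1n\Bigr)\frac{\delta_n}{\sqrt2}+O_p\bigl(\sqrt{\delta_n\lambda_{n,1}}\bigr),\qquad
 \sum_ir_i^2=O_p\Bigl(\frac{\delta_n^2}n+\delta_n\lambda_{n,1}\Bigr).
\]
Also, $\E(\sum_i\xi_i)^2=\E\sum_i\xi_i^2\le1/2$.

If $\delta_n\to\infty$, then $\lambda_{n,1}\le1$ gives $\sum_iY_i/n=\delta_n\{2^{-1/2}+o_p(1)\}$ and $\sum_iY_i^2/n^2=o_p(\delta_n^2)$. So $\widehat T_n\to\infty$ in probability, which proves (a).

Suppose that $\lambda_{n,1}\to0$ and $\delta_n$ is bounded. Lemma~\ref{lem:joint} applies with $\sigma=1$, so $\sqrt2\sum_i\xi_i\Rightarrow Z$ and $\sum_iY_i^2/n^2\to1/2$ in probability. Hence
\[
 \widehat T_n=\delta_n+\sqrt2\sum_i\xi_i+o_p(1)=\frac{nU_n}{\sqrt2}+o_p(1),
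\]
and the power formula follows. For general $\delta_n$, every subsequence has a further subsequence along which $\delta_n$ is bounded or tends to infinity. Together with (a), this proves (b).
\end{proof}

\end{document}
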